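\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{Diagonals of indecomposable solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Baxter equation, diagonal mapping, indecomposable solutions, multipermutation solutions, braces, Boolean functions}
\subjclass[2020]{Primary: 16T25. Secondary: 20B05, 06E30.}

\begin{abstract}
By a theorem of Rump, the diagonal of a finite indecomposable involutive solution of the Yang--Baxter equation with $n>1$ elements moves at least one point. We prove that it moves at least $n^{1/3}$ points and we construct, for infinitely many $n$, solutions where it moves only $n^{1/2}$ points. This answers, up to the value of the exponent, the question of Ram\'irez and Vendramin of how many fixed points force decomposability, and it refutes their suggestion that more than $n/2$ suffice. We settle two further questions of theirs by showing that the diagonal is a cycle of prime length $p$ only if $n=p$ or $(p,n)=(2,4)$. We also prove that an involutive solution whose diagonal is an $n$-cycle is multipermutation whenever $4\nmid n$, and we extend Rump's theorem to non-involutive solutions with solvable permutation group.
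\end{abstract}

\maketitle

\section{Introduction}

The Yang--Baxter equation originated in the study of exactly solvable models and now connects quantum groups, knot theory and several parts of algebra. Drinfeld \cite{Dr} proposed to investigate those of its solutions which come from mappings of sets. A \emph{set-theoretic solution} is a set $X$ with a mapping $r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\tau_y(x))$, such that
\[
(\id\times r)(r\times\id)(\id\times r)=(r\times\id)(\id\times r)(r\times\id).
\]
It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_x$ are permutations of $X$, \emph{involutive} if $r^2=\id$, and \emph{square-free} if $r$ fixes all the pairs $(x,x)$. In this paper a \emph{solution} is always set-theoretic, finite and non-degenerate.

A solution is \emph{indecomposable} if the group generated by all $\sigma_x$ and $\tau_x$ is transitive on $X$. In the involutive case this means that the \emph{permutation group} $\langle\sigma_x:x\in X\rangle$ is transitive. The \emph{retraction} of an involutive solution is its quotient by the relation $\sigma_x=\sigma_y$. A solution is \emph{multipermutation of level at most $k$} if $k$ successive retractions leave one element, and \emph{irretractable} if the $\sigma_x$ are pairwise distinct. The \emph{diagonal} of a solution is the mapping
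\[
U\colon X\to X;\qquad U(x)=\sigma_x^{-1}(x).
\]
Etingof, Schedler and Soloviev \cite{ESS} showed that $U$ is a permutation in the involutive case. Jedli\v cka and Pilitowska \cite{JP} proved it for all non-degenerate solutions, finite or not.

\medskip

The interest in the diagonal comes from a conjecture of Gateva-Ivanova, proved by Rump \cite{R05}: an involutive solution with $n>1$ elements and $U=\id$ is decomposable. Ram\'irez and Vendramin \cite{RV} found other cycle types of $U$ with the same effect. Camp-Mora and Sastriques \cite{CS} showed that it suffices for the order of $U$ to be coprime to $n$, and Lebed, Ram\'irez and Vendramin \cite{LRV} derived such criteria from Rump's theorem by cabling. Coprimality, however, says nothing even about a transposition on a set of even size. Ram\'irez and Vendramin closed their paper with the following questions on involutive solutions.
\begin{enumerate}
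\item[(Q1)] How many fixed points of the diagonal guarantee decomposability?
\item[(Q2)] Besides their example of size $4$, which indecomposable solutions have a transposition as the diagonal?
\item[(Q3)] Can the diagonal of an indecomposable solution be a $3$-cycle?
\end{enumerate}
Their computations suggested that more than $n/2$ fixed points are enough in (Q1). Castelli and Kanrar \cite{CK} studied (Q2), (Q3) and the analogous question for cycles of prime length, and obtained answers under additional assumptions, such as nilpotency of the permutation group.

Our main result [Theorem \ref{thm:main}] is that the size of an indecomposable solution is bounded in terms of the support of its diagonal:
\begin{quote}
\emph{If an involutive solution with $n>1$ elements is indecomposable then, for some prime $p$ dividing $n$, at least $n^{1/3}$ points lie on cycles of $U$ of length divisible by $p$.}
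\end{quote}
The theorems of Rump and of Camp-Mora and Sastriques assert the existence of one such point, and we do not use them. A power of $n$ is the right order of magnitude: for each $n=4^j$ we construct an indecomposable solution whose diagonal moves exactly $n^{1/2}$ points [Theorem \ref{thm:ex}]. Hence no fixed proportion, smaller than $1$, of fixed points guarantees decomposability. We do not determine the optimal exponent, which lies between $1/3$ and $1/2$.

The proof rests on a connection with the complexity of Boolean functions. A suitable block system of the permutation group gives a function of $n$ variables with a transitive group of symmetries, and the degree of this function turns out to be at most the number of points moved by $U$. We then adapt an argument of Kulkarni and Tal \cite{KT}. The same function gives complete answers to (Q2) and (Q3), and to their analogue for every prime [Theorem \ref{thm:pcycle}].

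At the opposite extreme lie the solutions whose diagonal is an $n$-cycle. Dietzel \cite{D} proved that they are multipermutation if $n$ is a power of an odd prime. If $n$ is a power of $2$, he proved that they are multipermutation or retract onto a certain solution of size $4$. We show that they are multipermutation for every $n$ not divisible by $4$ [Theorem \ref{thm:full}].

Much less is known about non-involutive solutions. Here Rump's theorem cannot hold literally, since each connected quandle gives an indecomposable square-free solution. It does hold for multipermutation solutions, by \cite{JP} and \cite{CT}, and for solutions with nilpotent derived monoid, by Colazzo and Van Antwerpen \cite{CVA}. We prove that connectedness of the derived quandle is the only obstruction when the permutations $\sigma_x$ generate a solvable group [Theorem \ref{thm:sqf}].

The paper is organized as follows. Section \ref{sec:br} collects the properties of the permutation group that we need. In Section \ref{sec:deg} we prove an inequality for functions of small degree. Section \ref{sec:fix} contains the main theorem and the examples. In Section \ref{sec:cyc} we treat diagonals consisting of a single cycle, and in Section \ref{sec:sqf} non-involutive square-free solutions.

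\section{Permutation braces}\label{sec:br}

In this section we fix the notation and recall how the diagonal is related to the additive structure of the permutation group. Until the end of Section \ref{sec:cyc} all solutions are involutive.

Put $x\cdot y=\sigma_x^{-1}(y)$, so that $U(x)=x\cdot x$. By \cite{R05}, this gives a one-to-one correspondence between involutive solutions and finite \emph{cycle sets}, that is, sets with an operation whose left multiplications are bijective and which satisfies
\begin{equation}\label{eq:cs}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
We write $n=|X|$ and $G=\langle\sigma_x:x\in X\rangle$. For a prime $p$ and a positive integer $k$, the largest power of $p$ dividing $k$ is denoted by $k_p$.

\begin{fact}[\cite{ESS,R07,CJO}]
The group $G$ is solvable. It carries an abelian group operation $+$ with the neutral element $\id$, such that $\lambda_g(h)=gh-g$ defines an action of $G$ on $(G,+)$ by automorphisms. The elements $\sigma_x$ generate $(G,+)$ and $\lambda_g(\sigma_x)=\sigma_{g(x)}$.
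\end{fact}

For $g,h,u\in G$, $x\in X$ and $k\in\Z$ we thus have
\begin{equation}\label{eq:br}
g+h=g\,\lambda_g^{-1}(h),\qquad g+k\sigma_x=g\,(k\sigma_{g^{-1}(x)}),\qquad u(g+k\sigma_x)=ug+k\sigma_{u(x)}.
\end{equation}
Here $kg$ is an additive multiple, while $g^k$ and $g^{-1}$ refer to the composition of permutations. Let $d$ be the exponent of $(G,+)$. The next lemma is in \cite{LRV} for $z=\id$, and the idea of using central elements $z$ is due to Dietzel \cite{D}.

\begin{lemma}\label{lm:line}
Let $z$ be a permutation of $X$ commuting with $G$. Then, for $g\in G$, $x\in X$ and $k\geq0$,
\begin{equation}\label{eq:line}
(g+k\sigma_{z(x)})^{-1}(x)=(z^{-1}Uz)^k(g^{-1}(x)).
\end{equation}
Moreover, $U^d=\id$ and $z^{-1}Uz$ commutes with $U$.
\end{lemma}

\begin{proof}
Let $y=g^{-1}(x)$. By \eqref{eq:br}, $g+\sigma_{z(x)}=g\sigma_{z(y)}$, and the inverse of this permutation sends $x$ to
$\sigma_{z(y)}^{-1}(y)=z^{-1}\sigma_{z(y)}^{-1}(z(y))=z^{-1}Uz(y)$.
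Now \eqref{eq:line} follows by induction on $k$. For $g=z=\id$ and $k=d$ we get $U^d=\id$. Evaluating $(\sigma_x+\sigma_{z(x)})^{-1}(x)$ with the summands added in the two possible orders gives the last claim.
\end{proof}

Let $p$ be a prime. We denote by $G_p$ the $p$-primary component of $(G,+)$ and by $G_{p'}$ its complement, and we write $g=g_p+g_{p'}$ accordingly. Both subsets are invariant under all $\lambda_g$. Hence they are subgroups of $G$, the first one is a Sylow $p$-subgroup, and $g\in g_pG_{p'}$ by \eqref{eq:br}.

Whenever $p$ is given, $s$ denotes a positive integer with $s\equiv1\pmod{d_p}$ and $s\equiv0\pmod{d/d_p}$. Then $g_p=sg$. The permutation $U^s$ is the $p$-part of $U$, so the set of points moved by $U^s$ is
\[
M_p=\{x\in X:\text{ the length of the $U$-cycle of $x$ is divisible by } p\}.
\]
We shall also use the cabled operation of \cite{LRV},
\[
x*y=(s\sigma_x)^{-1}(y).
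\]
By \eqref{eq:line}, $x*x=U^s(x)$. The following observation is known as well, see \cite{DPT,D}.

\begin{lemma}\label{lm:aut}
If $p$ divides $|G|$ then there is $\varphi\in G_p$ of order $p$ such that
\begin{equation}\label{eq:aut}
s\sigma_{\varphi(x)}=\varphi\,(s\sigma_x)\,\varphi^{-1},\qquad\text{for all }x\in X.
\end{equation}
In particular, $\varphi$ is an automorphism of $(X,*)$ and commutes with $U^s$.
\end{lemma}

\begin{proof}
The $p$-group $G_p$ acts by $\lambda$ on the non-trivial $p$-group $(G_p,+)$, so it fixes an element $\varphi$ of additive order $p$. For $h\in G_p$ we have $h\varphi=h+\varphi=\varphi+h=\varphi\lambda_\varphi^{-1}(h)$. Hence $\varphi^k=k\varphi$, for all $k\geq 0$, and $\lambda_\varphi$ acts on $G_p$ as the conjugation by $\varphi$.
\end{proof}

\section{Functions of small degree}\label{sec:deg}

In this section, which does not involve solutions, we prove that the fractional block sensitivity of a function is at most the square of its degree. For two-element alphabets, inequalities of this kind go back to Nisan and Szegedy \cite{NS}, and in the fractional form to Kulkarni and Tal \cite{KT}. We need arbitrary alphabets, so we give a full proof. The idea behind Lemma \ref{lm:step} is taken from Anshu, Ben-David and Kundu \cite{ABK}.

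\begin{de}
Let $\Sigma$ and $X$ be finite sets. A function $\Sigma^X\to\mathbb C$ has \emph{degree at most $m$} if it is a sum of functions each of which depends on at most $m$ coordinates.
\end{de}

For $\ell\geq1$, let $b(\ell)$ be the least degree of a real polynomial $Q$ in $\ell$ variables which maps $\{0,1\}^\ell$ into the interval $[0,1]$, vanishes at the origin and takes the value $1$ at all $\ell$ unit vectors. Replacing the powers of each variable by the variable itself, we may assume that $Q$ is multilinear.

\begin{lemma}\label{lm:markov}
For each $\ell\geq1$ we have $\ell\leq b(\ell)^2$.
\end{lemma}

\begin{proof}
Let $Q$ be a multilinear polynomial of degree $b(\ell)$ as above and put $q(u)=Q(u,\dots,u)$. For $u\in[0,1]$, the number $q(u)$ is a convex combination of values of $Q$ on $\{0,1\}^\ell$, so $q$ maps $[0,1]$ into itself. By Markov's inequality, such a polynomial satisfies $|q'|\leq(\deg q)^2$ on $[0,1]$. But $q'(0)=\ell$.
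\end{proof}

In the rest of this section $\Sigma$ is a finite set with a distinguished element $0$, the function $h\colon\Sigma^X\to\{0,1\}$ has degree at most $m$, and $a^1,\dots,a^k$ is a non-empty list of elements of $\Sigma^X$, possibly with repetitions. We assume that
\begin{equation}\label{eq:hyp}
h(0)=0,\qquad h(a^1)=\dots=h(a^k)=1,\qquad |\{i:a^i_x\neq0\}|\leq t\ \text{ for all }x\in X,
\end{equation}
where $t$ is an integer. Clearly, $m,t\geq1$.

\begin{lemma}\label{lm:step}
For each $\ell\geq t$ we have $b(k\lfloor\ell/t\rfloor)\leq m\,b(\ell)$.
\end{lemma}

\begin{proof}
Take a multilinear polynomial $Q$ realizing $b(\ell)$. The average of a multilinear monomial of degree $e$ over the vectors in $\{0,1\}^\ell$ with exactly $w$ ones is $\binom we/\binom\ell e$. Averaging $Q$ we therefore obtain a polynomial $R(w)$ of degree at most $b(\ell)$ with
\[
R(0)=0,\qquad R(1)=1,\qquad R(w)\in[0,1]\ \text{ for }w=0,1,\dots,\ell.
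\]
Write $R(w)=wR_1(w)$.

Put $\ell'=k\lfloor\ell/t\rfloor$ and repeat the given list $\lfloor\ell/t\rfloor$ times to get $a^1,\dots,a^{\ell'}$. Each set $I_x=\{i\leq\ell':a^i_x\neq0\}$ has at most $\ell$ elements. Given $v\in\{0,1\}^{\ell'}$, put $w_x=\sum_{i\in I_x}v_i$ and choose a random $a\in\Sigma^X$ with independent coordinates, where
\[
\Pr(a_x=0)=1-R(w_x),\qquad \Pr(a_x=\alpha)=R_1(w_x)\sum_{i:\ a^i_x=\alpha}v_i\quad\text{for }\alpha\neq0.
\]
These numbers are non-negative, their sum is $1$, and they are polynomials in $v$ of degree at most $b(\ell)$. As $h$ has degree at most $m$, the expected value of $h(a)$ is a polynomial $Q'(v)$ of degree at most $m\,b(\ell)$. It maps $\{0,1\}^{\ell'}$ into $[0,1]$. If $v=0$ then $a=0$, and if $v$ is the $i$-th unit vector then $a=a^i$, in both cases with probability $1$. Hence $b(\ell')\leq\deg Q'$.
\end{proof}

\begin{proposition}\label{prop:fbs}
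If \eqref{eq:hyp} holds then $k\leq tm^2$.
\end{proposition}

\begin{proof}
We may assume $\rho=k/t>1$. Put $\kappa=k/(\rho-1)$ and note that $\kappa>t$. Choose an integer $\ell_0>\kappa$ and define $\ell_{j+1}=k\lfloor\ell_j/t\rfloor$. Then $\ell_{j+1}-\kappa\geq\rho\ell_j-k-\kappa=\rho(\ell_j-\kappa)$. By Lemmas \ref{lm:markov} and \ref{lm:step},
\[
\rho^j(\ell_0-\kappa)\leq\ell_j\leq b(\ell_j)^2\leq m^{2j}\,b(\ell_0)^2,
\]
for all $j$. This is possible only if $\rho\leq m^2$.
\end{proof}

\section{Fixed points of the diagonal}\label{sec:fix}

In this section we prove the main theorem. We first attach a function to an indecomposable solution.

\begin{lemma}\label{lm:F}
Let $X$ be an indecomposable solution with $n>1$. There exist a prime $p$ dividing $n$, a transitive subgroup $N$ of $G$ and a mapping $F\colon G\to\Z_p$ such that:
\begin{enumerate}
\item[(a)] $F(g)=F(g_p)$, for all $g\in G$;
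\item[(b)] the restriction of $F$ to $G_p$ is a surjective homomorphism with respect to composition, and it vanishes on each element of $G_p$ having a fixed point in $X$;
\item[(c)] $F(ug)=F(u)+F(g)$, for all $u\in N$ and $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be minimal among the transitive normal subgroups of $G$, and let $N/K$ be a chief factor of $G$. Since $G$ is solvable, $N/K$ is an elementary abelian $p$-group, for some prime $p$. The group $K$ is not transitive, so the set $V$ of its orbits is a block system with more than one block. The group induced by $N$ on $V$ is abelian and transitive, hence regular. We can therefore regard $V$ as an affine space over $\Z_p$ on which $N$ induces the group of all translations. In particular, $p$ divides $n$. As $N$ is normal, $G$ acts on $V$ by affine mappings.

The order of $G_{p'}$ is invertible in $\Z_p$, so $G_{p'}$ fixes the barycentre of any of its orbits. We take such a fixed point as the origin $0$ of $V$. Then $g(0)=g_p(0)$, for all $g\in G$, and thus $G_p$ is transitive on $V$. The linear parts of the elements of $G_p$ form a $p$-group, which fixes a non-zero linear form $\xi$ on $V$. Put $F(g)=\xi(g(0))$. Then (a) holds, and (b) and (c) follow from
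\[
\xi(h(v))=F(h)+\xi(v),\qquad\text{for all }h\in G_p\cup N\text{ and }v\in V.\qedhere
\]
\end{proof}

We keep $p$, $N$ and $F$ fixed. A pair $(g,x)\in G\times X$ will be called \emph{active} if $F$ is not constant on the set $g+\Z\sigma_x$. Let
\[
S=\{y\in X:(\id,y)\text{ is active}\}.
\]
By \eqref{eq:br}, the $p$-component of $g+k\sigma_x$ equals $g_p\,(ks\sigma_y)$, where $y=g_p^{-1}(x)$. Hence (a) and (b) give
\begin{equation}\label{eq:key}
F(g+k\sigma_x)=F(g)+F\bigl(k\sigma_{g_p^{-1}(x)}\bigr).
\end{equation}
In particular, $(g,x)$ is active if and only if $x\in g_p(S)$.

\begin{lemma}\label{lm:S}
The set $S$ has the following properties.
\begin{enumerate}
\item[(i)] $\emptyset\neq S\subseteq M_p$.
\item[(ii)] For each $x\in X$, the proportion of those $g\in G$ for which $(g,x)$ is active equals $|S|/n$. Moreover, $n/n_p$ divides $|S|$.
\item[(iii)] The only subset of $X$ which contains $S$ and is closed under $*$ is $X$ itself.
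\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $S$ were empty then $F$ would be constant, by \eqref{eq:key}. If $y\notin M_p$ and $k\geq 0$ then $(ks\sigma_y)^{-1}(y)=U^{ks}(y)=y$, by \eqref{eq:line}. Thus $F(k\sigma_y)=F(ks\sigma_y)=0$ and $y\notin S$.

(ii) The proportion in question is $|S\cap O|/|O|$, where $O$ is the $G_p$-orbit of $x$. For $u\in N$, property (c) and the last formula in \eqref{eq:br} show that $(g,x)$ is active if and only if $(ug,u(x))$ is active. As $N$ is transitive, $|S\cap O|/|O|$ does not depend on $O$, so it equals $|S|/n$. Consequently $n$ divides $|S||O|$, and $|O|$ is a power of $p$.

(iii) Let $Y\supseteq S$ be closed under $*$ and let $H$ be the additive subgroup generated by all $s\sigma_y$ with $y\in Y$. These generators preserve $Y$ and, by \eqref{eq:br}, so do all elements of $H$. Call $g\in G_p$ \emph{good} if $F(g+h)=F(h)$, for all $h\in H$.

Let $g$ be good and $h\in H$. For $y\in Y$, the pair $(g+h,y)$ is active if and only if $(h,y)$ is active, that is, if and only if $y\in h(S)$. Now $h(S)\subseteq Y$, and there are exactly $|S|$ active pairs with the first entry $g+h$. Hence $(g+h,x)$ is not active for any $x\notin Y$. It follows that $g+s\sigma_x$ is good, for each $x\notin Y$.

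Since $\id$ is good, all sums of the elements $s\sigma_x$ with $x\notin Y$ are good. Every element of $G_p$ is thus of the form $g+h$ as above. So no $x\notin Y$ occurs in an active pair, and (i) and (ii) give $Y=X$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be an indecomposable involutive solution with $n>1$ elements. There is a prime $p$ dividing $n$ such that the number $m$ of points lying on cycles of $U$ of length divisible by $p$ satisfies
\[
m\geq n^{1/3}\qquad\text{and}\qquad m\geq n/n_p.
\]
\end{theorem}

\begin{proof}
Take $p$ from Lemma \ref{lm:F}. We have $|S|\leq|M_p|=m$, so the second inequality follows from Lemma~\ref{lm:S}. To prove the first one, consider the surjective additive homomorphism
\[
\pi\colon\Z_d^X\to G,\qquad \pi(a)=\sum_{x\in X}a_x\sigma_x,
\]
and the functions $\chi_j(a)=\omega^{jF(\pi(a))}$, for $0\leq j<p$, where $\omega$ is a primitive complex $p$-th root of unity.

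We first bound their degrees. Equip the complex functions on $\Z_d^X$ with the scalar product given by the uniform probability measure. Let $E_x$ be the operator of averaging over the coordinate $x$, which is an orthogonal projection, and let $L=\sum_x(1-E_x)$. The \emph{support} of a character of $\Z_d^X$ is the set of coordinates on which it depends. The characters form a basis of eigenvectors of $L$, and the eigenvalue of a character is the size of its support.

Put $e_j(y)=\frac1d\sum_{k=0}^{d-1}\omega^{jF(k\sigma_y)}$. By \eqref{eq:key},
\[
(E_x\chi_j)(a)=e_j\bigl(g_p^{-1}(x)\bigr)\,\chi_j(a),\qquad\text{where }g=\pi(a).
\]
As $g_p^{-1}$ permutes $X$, summation over $x$ gives $L\chi_j=c_j\chi_j$, with the constant $c_j=\sum_y(1-e_j(y))$. Hence $\chi_j$ is a linear combination of characters whose supports have exactly $c_j$ elements. Since $e_j(y)=1$ for $y\notin S$, we obtain
\begin{equation}\label{eq:c}
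c_j=\langle L\chi_j,\chi_j\rangle=\sum_{x\in X}\bigl(1-\|E_x\chi_j\|^2\bigr)=\sum_{y\in S}\bigl(1-|e_j(y)|^2\bigr)\leq m.
\end{equation}
Consequently $h=1-\frac1p\sum_j\chi_j$ has degree at most $m$. We have $h(a)=0$ if $F(\pi(a))=0$, and $h(a)=1$ otherwise.

The remaining step follows the treatment of transitive Boolean functions in \cite{KT}. Call a set $A\subseteq X$ \emph{essential} if $F$ is non-constant on $g+\sum_{x\in A}\Z\sigma_x$, for every $g\in G$. Let $\theta$ be a character occurring in $\chi_1$ and let $A$ be its support. Since $\chi_1$ is not constant, $1\leq|A|=c_1\leq m$. Any character occurring in $\chi_1$ which agrees with $\theta$ on $\Z_d^A$ has a support of size $c_1$ containing $A$, so it equals $\theta$. Therefore, however we fix the coordinates outside $A$, the non-trivial character $\theta$ still occurs in the restriction of $\chi_1$. This shows that $A$ is essential.

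By \eqref{eq:br} and Lemma \ref{lm:F}(c), the set $u(A)$ is essential for every $u\in N$. As $F(\id)=0$, there is $a^u\in\Z_d^X$ which vanishes outside $u(A)$ and satisfies $h(a^u)=1$. By the transitivity of $N$, each $x\in X$ belongs to $u(A)$ for exactly $|N||A|/n$ elements $u$. Proposition \ref{prop:fbs}, applied to the list $(a^u)_{u\in N}$, yields
\[
|N|\leq\frac{|N||A|}{n}\,m^2,\qquad\text{hence}\qquad n\leq m^3.\qedhere
\]
\end{proof}

\begin{corollary}
An involutive solution with $n>1$ elements whose diagonal has more than $n-n^{1/3}$ fixed points is decomposable. For each $m$ there are, up to isomorphism, only finitely many indecomposable involutive solutions whose diagonal moves at most $m$ points.
\end{corollary}

We now show that $n^{1/3}$ cannot be replaced by anything larger than $n^{1/2}$. The construction is modelled on the iterated composition of a Boolean function of degree $2$ in four variables, used by Ambainis \cite{A}. The symbol $[P]$ stands for $1$ if the statement $P$ is true and for $0$ otherwise.

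\begin{lemma}\label{lm:quad}
Let $Y$ be an indecomposable cycle set of even size satisfying the identity
\begin{equation}\label{eq:two}
(x\cdot x)\cdot(x\cdot z)=z.
\end{equation}
Write $x\cdot_0y=y$ and $x\cdot_1y=x\cdot y$. Then $X=Y\times\Z_2\times\Z_2$ with the operation
\[
(x,i,a)\cdot(y,j,b)=\bigl(x\cdot_ay,\ \ j+a[x\neq y],\ \ b+[x=y](i+j)\bigr)
\]
is an indecomposable cycle set satisfying \eqref{eq:two}. Its diagonal moves twice as many points as the diagonal of $Y$.
\end{lemma}

\begin{proof}
The left multiplications are bijective, since $y$, $j$ and $b$ can be recovered one after another. For $u=(x,i,a)$, $v=(y,j,b)$ and $w=(z,k,c)$, put $b'=b+[x=y](i+j)$. Then $(u\cdot v)\cdot(u\cdot w)$ equals
\[
\bigl((x\cdot_ay)\cdot_{b'}(x\cdot_az),\ \ k+a[x\neq z]+b'[y\neq z],\ \ c+[x=z](i+k)+[y=z](j+k)\bigr).
\]
The third entry is symmetric in $u$ and $v$. If $x\neq y$ then $b'=b$ and the second entry is symmetric. So is the first one: this is \eqref{eq:cs} when $a=b=1$, and it is immediate when $a=0$ or $b=0$. If $x=y$ then, by \eqref{eq:two}, the first two entries are $x\cdot_ez$ and $k+e[x\neq z]$, where $e=a+b+i+j$. They are symmetric again, which proves \eqref{eq:cs}. For $u=v$ we have $e=0$ and the result is $w$, which proves \eqref{eq:two}.

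The diagonal sends $(x,i,a)$ to $(x\cdot_ax,i,a)$. It moves this point if and only if $a=1$ and $x\cdot x\neq x$.

Finally, $(y,j+1,0)\cdot(y,j,b)=(y,j,b+1)$, so each orbit of $X$ has the form $O\times\Z_2$. The set $O\subseteq Y\times\Z_2$ is invariant under the mappings $(y,j)\mapsto(x\cdot y,j+[x\neq y])$. Since $Y$ is indecomposable, $O$ is either $Y\times\Z_2$ or the graph of a function $\gamma\colon Y\to\Z_2$ with $\gamma(x\cdot y)=\gamma(y)+[x\neq y]$. In the latter case summation over $y$ shows that $|Y|-1$ is even, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ex}
For each $j\geq1$ there is an indecomposable involutive solution with $4^j$ elements whose diagonal moves exactly $2^j$ points.
\end{theorem}

\begin{proof}
For $j=1$ take $\Z_2^2$ with $(i,a)\cdot(k,c)=(k+a,c+i+k)$. For $u=(i,a)$, $v=(i',a')$ and $w=(k,c)$ we have
\[
(u\cdot v)\cdot(u\cdot w)=(k+a+a'+i+i',\ c+i+i'),
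\]
so \eqref{eq:cs} and \eqref{eq:two} hold. This cycle set is indecomposable, as $(k+1,0)\cdot(k,c)=(k,c+1)$ and $(k,1)\cdot(k,c)=(k+1,c)$. Its diagonal $(i,a)\mapsto(i+a,a)$ is a transposition. Now apply Lemma \ref{lm:quad} repeatedly.
\end{proof}

Already for $j=2$ the diagonal fixes $12$ of the $16$ points, more than the half suggested in \cite{RV}. We do not know whether $n\leq m^2$ always holds in Theorem \ref{thm:main}.

\section{Cyclic diagonals}\label{sec:cyc}

In this section we study solutions whose diagonal has only one non-trivial cycle. We begin with the answer to (Q2) and (Q3).

\begin{theorem}\label{thm:pcycle}
Let $X$ be an indecomposable involutive solution with $n$ elements whose diagonal is a cycle of prime length $p$, fixing the other $n-p$ points. Then $n=p$, or $p=2$ and $n=4$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:S}(i), the prime given by Lemma \ref{lm:F} is $p$. Thus $p$ divides $n$, $U^s=U$, and $M=M_p$ is the support of the cycle. Put $f(x)=F(\sigma_x)$. This function vanishes outside $M$. It is not identically zero, since otherwise $F$ would be constant by \eqref{eq:key}. Computing $F(\sigma_x+\sigma_y)$ in two ways by \eqref{eq:key}, we get
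\begin{equation}\label{eq:sym}
f(x*y)-f(y)=f(y*x)-f(x).
\end{equation}

Let $\varphi$ be as in Lemma \ref{lm:aut}. It commutes with $U$, so it preserves $M$ and acts there as a power of $U$. The fixed points of $\varphi$ form a proper subset closed under $*$, which cannot contain $M$, by Lemma \ref{lm:S}(iii). Hence $\varphi$ is a $p$-cycle on $M$. By \eqref{eq:aut} and Lemma \ref{lm:F}, $f(\varphi(x))=f(x)$. Therefore $f(x)$ is a non-zero constant multiple of $[x\in M]$.

Let $p$ be odd. By \eqref{eq:sym}, the integers $[x*y\in M]-[y\in M]$ and $[y*x\in M]-[x\in M]$ are congruent modulo $p$. They lie in $\{-1,0,1\}$, so they are equal. Fixing $x\in M$ and summing over $y$, we obtain
\[
0=\sum_{y\in X}\bigl([y*x\in M]-1\bigr).
\]
Thus $M$ is closed under $*$, and $M=X$ by Lemma \ref{lm:S}(iii).

Let $p=2$. Then \eqref{eq:key} and \eqref{eq:line} give $F(k\sigma_y)=k[y\in M]$. We use the notation of the proof of Theorem \ref{thm:main}. By \eqref{eq:key}, $\chi_1(a)$ depends only on the signs $\varepsilon_x=(-1)^{a_x}$, and $c_1=2$ by \eqref{eq:c}. So $\chi_1$ is a linear combination of products $\varepsilon_x\varepsilon_y$ with $x\neq y$. Choose $x$ such that $\varepsilon_x$ occurs in $\chi_1$. Its coefficient is a non-zero linear form in the other signs, and such a form is non-zero for at least half of all $a$. For these $a$ the pair $(\pi(a),x)$ is active. By Lemma \ref{lm:S}(ii), $2/n\geq1/2$. As $n$ is even, $n\in\{2,4\}$.
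\end{proof}

Both cases occur: take $\Z_p$ with $x\cdot y=y+1$, and the first solution of Theorem \ref{thm:ex}.

Suppose now that $U$ is an $n$-cycle. The solution is then indecomposable \cite{RV}, because $U(x)$ lies in the orbit of $x$. We identify $X$ with $\Z_n$ so that $U(x)=x+1$. For prime powers $n$, Dietzel \cite{D} worked with the centre of $G$. The next two lemmas provide a substitute for a central element, for general $n$.

\begin{lemma}\label{lm:orb}
If $U$ is an $n$-cycle then, for each prime $q$, the orbits of $G_q$ are the cosets of the subgroup of order $n_q$ in $\Z_n$.
\end{lemma}

\begin{proof}
Let $h\in G_q$ and $x\in X$. By \eqref{eq:br}, $h+\sigma_x=\sigma_xh'$, for some $h'\in G_q$. Then \eqref{eq:line} gives
\[
U(h^{-1}(x))=(h+\sigma_x)^{-1}(x)=h'^{-1}(U(x)).
\]
So $U$ maps $G_q$-orbits into $G_q$-orbits, and these are the cosets of a subgroup of $\Z_n$. Its order $|G_q:G_q\cap G_x|$, where $G_x$ is the stabilizer of $x$, is a power of $q$ and is at least $|G|_q/|G_x|_q=n_q$.
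\end{proof}

\begin{lemma}\label{lm:z}
Let $U$ be an $n$-cycle, where $n>1$ and $4\nmid n$. Let $K$ be a non-trivial normal $p$-subgroup of $G$. Then $p$ divides $n$, and $U^{n/p}$ commutes with $G$ and preserves each orbit of $K$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and let $\Delta$ be its $K$-orbit. The $K$-orbits form a block system, so $|\Delta|$ is a non-trivial power of $p$ dividing $n$. Let $q\neq p$ be a prime. Since $K\leq G_p$, Lemma \ref{lm:orb} shows that an orbit of $G_q$ meets an orbit of $K$ in at most one point. By conjugation, the same holds for every Sylow $q$-subgroup of $G$. Hence each $q$-element of $G_x$ fixes $\Delta$ pointwise, and $G_x$ induces a $p$-group on $\Delta$. The set $\Delta_0\ni x$ of its fixed points in $\Delta$ thus has size divisible by $p$.

The centralizer of the transitive group $G$ in the symmetric group is semiregular and, for each point $y$ fixed by $G_x$, it contains exactly one element sending $x$ to $y$. Such an element preserves all $K$-orbits if and only if $y\in\Delta_0$. These elements form a group of order $|\Delta_0|$. Let $z$ be one of them, of order $p$. It has no fixed points.

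By Lemma \ref{lm:line}, $z^{-1}Uz$ commutes with the $n$-cycle $U$, so it is a power of $U$. Therefore $z$ is an affine mapping of $\Z_n=\Z_{p^k}\times\Z_{n/p^k}$, where $p^k=n_p$. It preserves the $G_p$-orbits, so it is the identity on the second factor. On the first factor it has the form $y\mapsto\alpha y+\beta$, with $\alpha^p=1$.

If $k=1$ then $\alpha=1$. If $k\geq2$ then $p$ is odd and $\alpha=1+\gamma p^{k-1}$, for some $\gamma$. In this case $0=z^p(0)=(1+\alpha+\dots+\alpha^{p-1})\beta=p\beta$, so $p^{k-1}$ divides $\beta$. If $\alpha\neq1$ then the equation $(\alpha-1)y+\beta=0$ is solvable and $z$ has a fixed point. Hence $\alpha=1$ again. Thus $z$ is a translation of order $p$, and $U^{n/p}$ is a power of $z$.
\end{proof}

\begin{theorem}\label{thm:full}
Let $X$ be an involutive solution with $n>1$ elements whose diagonal is an $n$-cycle, and let $4\nmid n$. There is a prime $p$ dividing $n$ such that $z=U^{n/p}$ commutes with $G$ and $\sigma_{z(x)}=\sigma_x$, for all $x\in X$. Moreover, $X$ is a multipermutation solution whose level is at most the number of prime factors of $n$, counted with multiplicities.
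\end{theorem}

\begin{proof}
Being solvable, $G$ has a non-trivial normal $p$-subgroup $K$, for some prime $p$, and Lemma \ref{lm:z} applies to $z=U^{n/p}$. Let $\varphi$ be as in Lemma \ref{lm:aut}. By Lemma \ref{lm:orb}, each $G_p$-orbit is a cycle of $U^s$. The permutation $\varphi$ preserves this orbit, commutes with $U^s$ and has order $p$, so it acts on the orbit as a power of $z$. It follows that $\varphi$ commutes with $G_p$. Choose a point $x$ moved by $\varphi$. Then $\varphi(x)=z^i(x)$, for some $i$ not divisible by $p$, and by \eqref{eq:aut} the elements $\sigma_{z^i(x)}$ and $\sigma_x$ have the same $p$-component.

For $u\in K$ and $b\in G_{p'}$ we have
\[
u+\lambda_u(b)=ub=b\,(b^{-1}ub)=b+\lambda_b(b^{-1}ub).
\]
As $b^{-1}ub\in K\leq G_p$, comparing the $p'$-components gives $\lambda_u(b)=b$. By Lemma \ref{lm:z}, $z^i(x)=u(x)$ for some $u\in K$. So $\sigma_{z^i(x)}=\lambda_u(\sigma_x)$ and $\sigma_x$ have the same $p'$-component too, and they are equal. Applying all $\lambda_g$ we get $\sigma_{z^i(y)}=\sigma_y$, and hence $\sigma_{z(y)}=\sigma_y$, for every $y\in X$.

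The operation $\cdot$ therefore induces a cycle set on $\Z_{n/p}$ whose diagonal is an $(n/p)$-cycle, and the retraction of $X$ is its homomorphic image. Being multipermutation of level at most $k$ is characterized by identities (see \cite[Section 4]{JP}), so it passes to homomorphic images. The last claim follows by induction on $n$.
\end{proof}

The assumption on $n$ cannot be omitted, as a variant of the operations in \cite{DPT} shows.

\begin{example}
Let $k$ be odd and let $X=\Z_{2k}\times\Z_2$ with
\[
(a,i)\cdot(b,j)=(b+1+ki,\ j+[a=b]).
\]
For $u=(a,i)$, $v=(b,j)$ and $w=(c,l)$, the element
\[
(u\cdot v)\cdot(u\cdot w)=\bigl(c+2+k(i+j+[a=b]),\ l+[a=c]+[b=c]\bigr)
\]
is symmetric in $u$ and $v$, so $X$ is a cycle set. The left multiplication by $(a,i)$ determines both $a$ and $i$, so $X$ is irretractable. We have $U(a,i)=(a+1+ki,i+1)$ and $U^2(a,i)=(a+k+2,i)$. Since $k+2$ generates $\Z_{2k}$, the diagonal is a $4k$-cycle. Thus Theorem \ref{thm:full} fails for every $n\equiv4\pmod 8$. We make no claim about the case $8\mid n$.
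\end{example}

\section{Square-free solutions}\label{sec:sqf}

In this section solutions need not be involutive. The \emph{derived rack} of a solution is the set $X$ with the operation
\[
x\triangleleft y=\sigma_y\tau_{\sigma_x^{-1}(y)}(x).
\]
Its \emph{components} are the classes of the least equivalence which relates $x$ with $x\triangleleft y$, for all $x,y\in X$, and it is \emph{connected} if there is only one component. The derived rack of a square-free solution is a quandle. For an involutive solution, $x\triangleleft y=x$ and the components are singletons.

A \emph{skew brace} is a set $B$ with two group operations $+$ and $\circ$ such that $\lambda_b(a)=-b+b\circ a$ defines an action of $(B,\circ)$ on $(B,+)$ by automorphisms. We need two known results.

\begin{fact}[\cite{Sol,B}]\label{fact:skew}
For each solution $X$ there exist a finite skew brace $B$, a mapping $\iota\colon X\to B$ whose image generates both groups, and an action of $(B,\circ)$ on $X$ by automorphisms of the derived rack, such that $\iota(x)$ acts as $\sigma_x$ and
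\[
\lambda_b(\iota(x))=\iota(b(x)),\qquad -\iota(y)+\iota(x)+\iota(y)=\iota(x\triangleleft y).
\]
\end{fact}

\begin{fact}[Truman \cite{T}]\label{fact:syl}
For each prime $p$, a finite skew brace contains a subset which is a Sylow $p$-subgroup of both of its groups.
\end{fact}

\begin{theorem}\label{thm:sqf}
Let $X$ be a square-free solution, not necessarily involutive, such that the group $\langle\sigma_x:x\in X\rangle$ is solvable. Then $X$ is indecomposable if and only if its derived quandle is connected.
\end{theorem}

\begin{proof}
Each component lies in an orbit of the group generated by all $\sigma_x$ and $\tau_x$, which gives one implication. Suppose that $X$ is indecomposable and has components $X_1,\dots,X_k$, with $k>1$. The group $(B,\circ)$ of Fact \ref{fact:skew} permutes them. It does so transitively, because the formula $\tau_y(x)=\sigma^{-1}_{\sigma_x(y)}(x\triangleleft\sigma_x(y))$ shows that a $B$-invariant union of components is invariant under all $\tau_y$.

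Let $N_i$ be the subgroup of $(B,+)$ generated by $\iota(X_i)$. These subgroups are normal, they are permuted by the automorphisms $\lambda_b$, and $B=N_1+\dots+N_k$. Let $b\in B$, $x\in X_i$ and $y=b^{-1}(x)$, where inverses refer to $\circ$. Then $b+\iota(x)=b\circ\iota(y)$ and, as $X$ is square-free, $(b+\iota(x))^{-1}(x)=\sigma_y^{-1}(y)=y$. Hence $(b+\iota(x))^{-1}(X_i)=b^{-1}(X_i)$. By induction, each element of $N_i$ stabilizes $X_i$.

Let $V$ be a system of more than one block on $\{X_1,\dots,X_k\}$ on which $(B,\circ)$ acts primitively. The induced group is solvable, so $|V|$ is a power of a prime $p$. Let $P$ be given by Fact \ref{fact:syl}. Being a Sylow $p$-subgroup, $(P,\circ)$ is transitive on $V$. Choose a maximal subgroup $Q$ of $(P,\circ)$ containing the stabilizer of a point of $V$. It is normal, so it contains the stabilizers of all points of $V$. By the previous paragraph, $P\cap N_i\subseteq Q$, for all $i$.

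If $b\in Q$ and $a\in P\cap N_i$ then $\lambda_b^{-1}(a)\in P\cap N_j$, for some $j$, and so $b+a=b\circ\lambda_b^{-1}(a)\in Q$. Hence $Q$ contains $(P\cap N_1)+\dots+(P\cap N_k)$. But this sum is $P$, since a Sylow subgroup of a product of normal subgroups is the product of its intersections with them. This contradicts $Q\neq P$.
\end{proof}

Solvability was used only to find a block system of prime power size. The conclusion therefore holds also for any square-free solution whose number of components is a prime power. We do not know whether it holds without any assumption.

\end{document}
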